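\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{outline}{Outline}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}

\title[Ribbon concordance of virtual knots]{Ribbon concordance of virtual knots is a partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gordon's conjecture for virtual knots: ribbon concordance is a partial order. We also show that the virtual genus is monotone in this order. The proof turns a cycle of virtual concordances into a ribbon self-concordance in a closed 3-manifold, and then applies the representation variety argument of Agol and of Friedl, Misev and Zentner.
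\end{abstract}

\maketitle

\section{Introduction}

Gordon \cite{Gordon} conjectured that ribbon concordance partially orders the knots in $S^3$, and Agol \cite{Agol} proved this in 2022. Friedl, Misev and Zentner \cite{FMZ} carried Agol's argument over to ribbon rational homology cobordisms of irreducible 3-manifolds; see also Huber \cite{Huber}. More recently Ghanem \cite{Ghanem} removed the irreducibility assumption, and Dunkerley \cite{Dunkerley} treated classical links. Here we treat Kauffman's virtual knots \cite{Kauffman99}, for which the ambient 3-manifold may change during a concordance.

Let $I=[0,1]$. Consider pairs $(\Sigma,L)$, where $\Sigma$ is a closed, oriented, possibly disconnected surface and $L$ is an oriented link in the interior of $\Sigma\times I$. A \emph{virtual link} is a class of such pairs modulo the following moves:
\begin{enumerate}
\item[(V1)] isotope $L$, or apply an orientation-preserving diffeomorphism of $\Sigma$;
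\item[(V2)] surger $\Sigma$ along a simple closed curve $\gamma$ such that $\gamma\times I$ misses $L$, or do the inverse;
\item[(V3)] add or delete a sphere component of $\Sigma$ which carries no part of $L$.
\end{enumerate}
By Carter, Kamada and Saito \cite{CKS} this agrees with the definition by diagrams. The \emph{virtual genus} $g(K)$ of a virtual knot is the least genus of a connected surface which carries it. The virtual knots of genus zero are called \emph{classical}. They correspond bijectively to the oriented knots in $S^3$, see \cite{Kuperberg}. A virtual knot is \emph{almost classical} if it has a null-homologous representative.

Virtual concordance \cite{CKS,Kauffman15} also allows births, saddles and deaths, and a ribbon concordance is one without deaths. Thus there are two further moves:
\begin{enumerate}
\item[(B)] add to $L$ the boundary of a disk which is disjoint from $L$;
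\item[(S)] surger $L$ along a band in $\Sigma\times I$, compatibly with the orientation.
\end{enumerate}
We write $K_1\geq K_0$ if a finite sequence of these five moves leads from the virtual knot $K_0$ to the virtual knot $K_1$ and traces out an annulus. The last condition means that every saddle joins two different components. This relation is reflexive and transitive, and the virtual form of Gordon's conjecture is the following question.

\begin{question}\label{q:main}
If $K_0$ and $K_1$ are virtual knots with $K_1\geq K_0$ and $K_0\geq K_1$, is $K_0=K_1$?
\end{question}

To our knowledge this has not been decided before. Agol's proof cannot be run with the virtual knot group. That group need not be residually finite \cite{SW}, and it is infinite cyclic for some nontrivial virtual knots, such as Kishino's knot \cite{KS}. Nevertheless the answer is yes.

\begin{theorem}\label{thm:main}
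Ribbon concordance is a partial order on the set of oriented virtual knots.
\end{theorem}

The first step is to control the carrying surface.

\begin{theorem}\label{thm:genus}
If $K_1\geq K_0$, then $g(K_1)\geq g(K_0)$.
\end{theorem}

Boden and Nagel \cite{BN} showed that virtually concordant classical knots are concordant. Together with their argument, the proof of Theorem~\ref{thm:genus} identifies the classical order as a downward closed part of the virtual one.

\begin{corollary}\label{cor:classical}
Suppose that $K_1\geq K_0$.
\begin{enumerate}
\item If $K_1$ is classical, then so is $K_0$, and there is a ribbon concordance from $K_0$ to $K_1$ in $S^3\times I$. In particular, if $K_1$ is trivial, then so is $K_0$.
\item If $K_1$ is almost classical, then so is $K_0$.
\end{enumerate}
\end{corollary}

We use at several points that a knot is connected, so we leave the following open.

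\begin{question}
Does Theorem~\ref{thm:main} hold for virtual links, with concordances that consist of one annulus for each component?
\end{question}

A virtual ribbon concordance gives an ordinary ribbon concordance inside the 3-manifold swept out by the carrying surfaces. Given concordances in both directions, we glue the two swept-out manifolds into a closed one, in which we then have a ribbon concordance from a knot to itself. Such concordances are rigid by the next theorem, which is the version for knot exteriors of \cite[Theorem~1.5]{FMZ}. Its proof is Agol's. The terminology is recalled in Section~\ref{sec:prep}.

\begin{theorem}\label{thm:self}
Let $K$ be a knot in a closed, connected, oriented 3-manifold $Y$, and let $W$ be the exterior of a ribbon concordance in $Y$ from $K$ to itself. Then the inclusion of the upper end of $W$ induces an isomorphism of fundamental groups.
\end{theorem}

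We will use it in the following form.

\begin{corollary}\label{cor:self}
Let $J$ and $K$ be knots in $Y$, and let $W$ be the exterior of a ribbon concordance in $Y$ from $J$ to $K$. If there is also a ribbon concordance in $Y$ from $K$ to $J$, then $\pi_1(Y\setminus K)\to\pi_1(W)$ is an isomorphism.
\end{corollary}

\begin{remark}
Our concordances run from the smaller knot to the larger one, as in \cite{DLVW,FMZ}. Gordon and Agol use the opposite direction.
\end{remark}

\begin{outline}
Section~\ref{sec:prep} collects what we need about ribbon concordances, the Thurston norm and Haken manifolds. In Section~\ref{sec:genus} we show that a carrying surface of minimal genus stays incompressible during a ribbon concordance, and we deduce Theorem~\ref{thm:genus} and Corollary~\ref{cor:classical}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:self} and Corollary~\ref{cor:self} are proved in Section~\ref{sec:self}, independently of Sections~\ref{sec:genus} and~\ref{sec:main}.
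\end{outline}

\section{Preparations}\label{sec:prep}

All 3-manifolds are compact and oriented unless we say otherwise. Let $J$ and $K$ be oriented links in the interior of a 3-manifold $N$. A \emph{ribbon concordance in $N$ from $J$ to $K$} is a disjoint union of oriented annuli in $N\times I$, each of which joins a component of $J\times\{0\}$ to a component of $K\times\{1\}$, such that the projection to $I$ is a Morse function without local maxima in the interior. If one exists, we write $K\geq_N J$. This relation persists when $N$ is enlarged, and it passes to preimages in finite covers of $N$.

Let $E_J$, $E_K$ and $W$ be the exteriors of $J$, of $K$ and of the concordance. We call $E_K$ the upper end of $W$. The rest of $\partial W$ is a product. It identifies $\partial E_J$ with $\partial E_K$, by the identity on $\partial N$ and taking oriented meridians to oriented meridians.

\begin{proposition}[Gordon; Daemi, Lidman, Vela-Vick, Wong]\label{prop:basics}
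Suppose that $N$ is connected.
\begin{enumerate}
\item $W$ is obtained from $E_J\times I$ by attaching 1-handles and 2-handles, and the inclusions of $E_J$ and $E_K$ into $W$ are isomorphisms on integral homology.
\item The map $\pi_1(E_K)\to\pi_1(W)$ is surjective.
\item The map $\pi_1(E_J)\to\pi_1(W)$ is injective, and every homomorphism $\pi_1(E_J)\to SO(n)$ extends over $\pi_1(W)$.
\end{enumerate}
\end{proposition}

See \cite[Lemma~3.1]{Gordon} and \cite[Proposition~2.1]{DLVW}. Minima give 1-handles and saddles give 2-handles, and the homological statement follows from the Mayer--Vietoris sequence. Part (2) follows by turning the handles upside down. Part (3) is the theorem of Gerstenhaber and Rothaus \cite{GR}, combined with the residual finiteness of 3-manifold groups \cite{Hempel,AFW}.

For a closed oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. For $a\in H_2(N;\Z)$, let $x_N(a)$ be the minimum of $\chi_-(S)$ over the \emph{closed} embedded surfaces $S\subset N$ which represent $a$. By Gabai \cite[Corollary~6.18]{Gabai}, this minimum does not decrease if singular surfaces are allowed.

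\begin{theorem}[Daemi, Lidman, Vela-Vick, Wong]\label{thm:norm}
Let $V$ be an integral homology cobordism between closed connected 3-manifolds $Y_-$ and $Y_+$, built from $Y_-\times I$ with 1-handles and 2-handles. If $a_\pm\in H_2(Y_\pm;\Z)$ have the same image in $H_2(V;\Z)$, then $x_{Y_-}(a_-)\leq x_{Y_+}(a_+)$.
\end{theorem}

Indeed, $V$ induces an injection $\widehat{HF}(Y_-;\Z/2)\to\widehat{HF}(Y_+;\Z/2)$ by \cite[Theorem~1.19]{DLVW}. It respects the bijection of $\mathrm{Spin}^c$ structures given by $V$. Moreover $x_Y(a)$ is the maximum of $\langle c_1(\mathfrak s),a\rangle$ over those $\mathfrak s$ with $\widehat{HF}(Y,\mathfrak s)\neq0$, see \cite{OS,Ni}.

\begin{lemma}\label{lem:avoid}
Let $D$ be a connected 3-manifold and suppose that $K\geq_D J$, where $K$ can be isotoped into a collar of $\partial D$. Then every $a\in H_2(D;\Z)$ is represented by a closed embedded surface $S\subset D\setminus J$ with $\chi_-(S)=x_D(a)$.
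\end{lemma}

\begin{proof}
A closed surface can be pushed off a collar of $\partial D$. Hence there is a class $a_K\in H_2(E_K;\Z)$ which maps to $a$ and satisfies $x_{E_K}(a_K)=x_D(a)$. Let $a_J\in H_2(E_J;\Z)$ be the class with the same image in $H_2(W;\Z)$. Since $W\subset D\times I$, it also maps to $a$.

Glue $(-E_J)\times I$ to $W$ along the product part of $\partial W$. The result is a cobordism as in Theorem~\ref{thm:norm}, from the double $Y_-=E_J\cup -E_J$ to $Y_+=E_K\cup -E_J$. The double retracts onto $E_J$, so Gabai's theorem gives the first inequality in
\[
x_{E_J}(a_J)\leq x_{Y_-}(a_J)\leq x_{Y_+}(a_K)\leq x_{E_K}(a_K)=x_D(a).
\]
A surface in $E_J$ which realizes $x_{E_J}(a_J)$ is as required.
\end{proof}

The next two lemmas concern the homology of the boundary.

\begin{lemma}\label{lem:half}
Let $\partial N=\Sigma\sqcup\Sigma'$ and suppose that $H_1(\Sigma;\Q)\to H_1(N;\Q)$ is injective. Then $b_1(\Sigma)\leq b_1(\Sigma')$. If equality holds, then $H_1(\Sigma';\Q)\to H_1(N;\Q)$ is injective too, and the two maps have the same image.
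\end{lemma}

\begin{proof}
By duality, the kernel $\Lambda$ of $H_1(\partial N;\Q)\to H_1(N;\Q)$ is Lagrangian. It has dimension $\frac12(b_1(\Sigma)+b_1(\Sigma'))$, and by hypothesis it projects injectively to $H_1(\Sigma';\Q)$. This gives the inequality.

In the case of equality the projection is onto. So the image of $H_1(\Sigma';\Q)$ in $H_1(N;\Q)$ lies in that of $H_1(\Sigma;\Q)$. A class in $H_1(\Sigma';\Q)\cap\Lambda$ is orthogonal to $\Lambda$, hence to all of $H_1(\Sigma';\Q)$, and so it vanishes. The images now agree since they have the same dimension.
\end{proof}

For $N$ connected and $p$ prime, let $N_p$ be the cover given by the map from $\pi_1(N)$ to $(H_1(N;\Z)/\mathrm{torsion})\otimes\Z/p$.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a compressible component of $\partial N$ such that $H_1(\Sigma;\Q)\to H_1(N;\Q)$ is injective. Then for every sufficiently large prime $p$, the preimage $\widetilde\Sigma$ of $\Sigma$ in $N_p$ has the property that $H_1(\widetilde\Sigma;\Q)\to H_1(N_p;\Q)$ is not injective.
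\end{lemma}

\begin{proof}
The boundary $c$ of a compressing disk is null-homologous in $\Sigma$, so it cuts $\Sigma$ into two pieces of positive genus. For large $p$, both pieces have nontrivial image in the deck group. The curve $c$ lifts homeomorphically, so each component of the preimage of either piece has at least two boundary circles. Thus the graph dual to the lifts of $c$ in $\widetilde\Sigma$ is finite and has no vertex of valence less than two. It therefore contains a cycle. So some lift of $c$ is nonseparating in $\widetilde\Sigma$, and this lift bounds a disk in $N_p$.
\end{proof}

We also need three results of Waldhausen \cite[Section~3 and Theorem~6.1]{Waldhausen}.

\begin{theorem}[Waldhausen]\label{thm:wald}
Let $\Sigma$ be a closed, connected, oriented surface of positive genus.
\begin{enumerate}
\item An incompressible annulus in $\Sigma\times I$ which joins the two ends is isotopic to one of the form $\gamma\times I$.
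\item A connected, two-sided, incompressible surface $R\subset\Sigma\times I$ with $\partial R\subset\Sigma\times\{1\}$ is parallel to a subsurface of $\Sigma\times\{1\}$. If $R$ is closed, it is parallel to $\Sigma\times\{1\}$.
\item Let $X_0$ and $X_1$ be connected irreducible 3-manifolds with nonempty incompressible boundary, where $X_0$ is not an $I$-bundle. A $\pi_1$-injective map $X_0\to X_1$ which restricts to a homeomorphism $\partial X_0\to\partial X_1$ is homotopic rel boundary to a homeomorphism.
\end{enumerate}
\end{theorem}

Finally, call a representative $(\Sigma,K)$ of a virtual knot \emph{minimal} if $\Sigma$ is connected and has genus $g(K)$. The following is standard, compare \cite{Kuperberg}.

\begin{lemma}\label{lem:minimal}
Let $(\Sigma,K)$ be minimal with $g(K)\geq1$, and let $E$ be the exterior of $K$ in $\Sigma\times I$.
\begin{enumerate}
\item $K$ cannot be isotoped off $\gamma\times I$ for any essential simple closed curve $\gamma\subset\Sigma$.
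\item $E$ is irreducible.
\item No essential loop in $\Sigma\times\{0\}$ is freely homotopic in $E$ to a loop in $\Sigma\times\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, the moves (V2) and (V3) would lower the genus. By (1) the knot does not lie in a ball, and since $\Sigma\times I$ is irreducible this gives (2). If (3) failed, then by the Annulus Theorem \cite{CF} there would be an embedded incompressible annulus in $E$ joining $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$. By Theorem~\ref{thm:wald}(1) this contradicts (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:genus}}\label{sec:genus}

Fix a ribbon concordance from a representative $(\Sigma_0,K_0)$ to a representative $(\Sigma_1,K_1)$, where $\Sigma_0$ and $\Sigma_1$ are connected. Let $(F_t,L_t)$ be the pair reached after $t$ moves. As in \cite{CKS}, the surfaces $F_t$ sweep out 3-manifolds
\[
\Sigma_0\times I=M_0\subset M_1\subset M_2\subset\cdots,\qquad \partial M_t=(-\Sigma_0)\sqcup F_t .
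\]
Here $K_0$ lies in the collar $M_0$ of $\Sigma_0=\Sigma_0\times\{0\}$, and $L_t$ lies in a collar $F_t\times I$ of $F_t=F_t\times\{1\}$. For a move (V2) we attach a 2-handle or a 1-handle to $F_t$, and for a move (V3) we attach a 0-handle or a 3-handle. After every move, whatever its type, we add a new collar and push the link vertically into it. This is possible because the link misses the product of $I$ with the attaching region.

In $M_t$, the link $L_t$ arises from $K_0$ by isotopies, births and saddles. Every saddle joins two different components. So the component of the traced surface which contains $K_0$ is an annulus, and it ends at a component $K^t$ of $L_t$. Thus
\begin{equation}\label{eq:trace}
K^t\geq_{M_t}K_0 .
\end{equation}
Let $M$ be the component of the last $M_t$ which contains $\Sigma_0$. We call it the \emph{trace} of the concordance. It satisfies $\partial M=(-\Sigma_0)\sqcup\Sigma_1$ and $K_1\geq_M K_0$, where $K_i$ lies in a collar of $\Sigma_i$.

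We will show that the 2-handles never make a minimal $\Sigma_0$ compressible. The following proposition is the main step.

\begin{proposition}\label{prop:annulus}
Let $N$ be a connected 3-manifold with $\partial N=\Sigma\sqcup F$, where $\Sigma$ is a union of incompressible surfaces of positive genus. Choose disjoint collars $\Sigma\times I$ of $\Sigma=\Sigma\times\{0\}$ and $F\times I$ of $F$. Let $A\subset F$ be a disjoint union of annuli which are $\pi_1$-injective in $N$. Let $J\subset\Sigma\times I$ and $K\subset(F\setminus A)\times I$ be links with $K\geq_N J$.

Suppose that the boundary of some class in $H_2(N,\Sigma\cup A;\Z)$ has a nonzero component in $H_1(\Sigma;\Z)$. Then $(\Sigma\times I)\setminus J$ contains an annulus which joins an essential curve in $\Sigma\times\{0\}$ to a curve in $\Sigma\times\{1\}$.
\end{proposition}

\begin{proof}
Let $D=N\cup -N$ be the double of $N$ along $\Sigma\cup A$. The link $K$ can be isotoped into a collar of $\partial D$, and $K\geq_D J$. Since $D$ retracts onto $N$, each component of
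\[
T=(\Sigma\times\{0\})\sqcup(\Sigma\times\{1\})\sqcup A
\]
is $\pi_1$-injective in $D$.

Call a closed oriented surface $S\subset D$ \emph{crossing} if its intersection with $\Sigma\times\{0\}$, or equivalently with $\Sigma\times\{1\}$, is nonzero in $H_1(\Sigma;\Z)$. This depends only on the homology class of $S$. A sphere is never crossing, because it meets $\Sigma$ in curves which are null-homotopic in $D$ and hence in $\Sigma$.

Crossing surfaces exist: represent the given class by an embedded surface with boundary in $\Sigma\cup A$, and double it. Let $m$ be the minimum of $\chi_-$ over all crossing surfaces in $D$. By Lemma~\ref{lem:avoid} there is a crossing surface with $\chi_-=m$ which is disjoint from $J$. Some component of it is crossing, and that component again has $\chi_-=m$. Among the connected crossing surfaces in $D\setminus J$ with $\chi_-=m$, choose one, $S$, which meets $T$ transversely in the least number of circles. Since $S$ is not a sphere, $\chi(S)=-m$.

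The surface $S$ is incompressible in $D$. Otherwise a compression would give a crossing sphere, if $S$ is a torus, or else a crossing surface with $\chi_-<m$. So $S$ is $\pi_1$-injective in $D$ by the Loop Theorem.

We claim that every circle of $S\cap T$ is essential in $T$. If not, choose an innermost disk in $T$ bounded by such a circle. The circle bounds a disk in $S$ as well. Hence surgery along the innermost disk turns $S$ into a sphere and a surface $S'$ homeomorphic to $S$. The sphere is not crossing, so $S'$ is crossing. Moreover $S'$ misses $J$, since $T$ does, and it meets $T$ in fewer circles than $S$. This contradiction proves the claim. It follows that all circles of $S\cap T$ are essential in $D$, and hence in $S$.

Now $T$ cuts $S$ into three parts: $R$ in $\Sigma\times I$, $P$ in the rest of $N$, and $P'$ in $-N$. None of them has a disk or sphere component. The rest of $N$ is another copy of $N$, so the doubles of $P$ and of $P'$ can both be regarded as crossing surfaces in $D$. By the definition of $m$ we get $-2\chi(P)\geq m$ and $-2\chi(P')\geq m$. Therefore
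\[
\chi(R)=-m-\chi(P)-\chi(P')\geq0,
\]
and $R$ is a union of annuli with essential boundary. An annulus in $\Sigma\times I$ with both boundary curves on the same end contributes zero to the intersection class in $H_1(\Sigma;\Z)$. Since $S$ is crossing, some component of $R$ joins the two ends.
\end{proof}

\begin{proposition}\label{prop:injective}
Suppose that $(\Sigma_0,K_0)$ is minimal and $g(K_0)\geq1$. Let $\widetilde M$ be a finite cover of some $M_t$, and let $\widetilde\Sigma_0$ be the preimage of $\Sigma_0$. Then
\[
H_1(\widetilde\Sigma_0;\Q)\to H_1(\widetilde M;\Q)
\]
is injective. Moreover $\Sigma_0$ is incompressible in $M_t$.
\end{proposition}

\begin{proof}
For each $t$, the second statement follows from the first by Lemma~\ref{lem:cover}. We prove the first by induction on $t$. It is clear for $M_0=\Sigma_0\times I$. Attaching collars or handles of index $0$, $1$ or $3$ is injective on $H_1$, in every cover. So suppose that $M_{t+1}$ is obtained by attaching a 2-handle along an annulus $A_0\subset F_t$, where $L_t\subset(F_t\setminus A_0)\times I$.

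If $A_0$ is not $\pi_1$-injective in $M_t$, then its core bounds a disk in $M_t$ by the Loop Theorem. In this case the 2-handle does not change $H_1$ in any cover. So we may assume that $A_0$ is $\pi_1$-injective.

Suppose that the statement fails for some finite cover of $M_{t+1}$, which we may take to be connected. Let $N$ be the preimage of $M_t$ in it. Let $\Sigma$, $A$, $J$ and $K$ be the preimages in $N$ of $\Sigma_0$, $A_0$, $K_0$ and $K^t$. The first homology of the cover is the quotient of $H_1(N;\Z)$ by the cores of $A$. So some nonzero class in $H_1(\Sigma;\Z)$ is homologous in $N$ to a class in $H_1(A;\Z)$.

By induction $\Sigma$ is incompressible in $N$, and by \eqref{eq:trace} we have $K\geq_N J$. Hence Proposition~\ref{prop:annulus} applies and gives an annulus in $(\Sigma\times I)\setminus J$. Its projection to $\Sigma_0\times I$ is a free homotopy in the complement of $K_0$ from an essential loop in $\Sigma_0\times\{0\}$ to a loop in $\Sigma_0\times\{1\}$. This contradicts Lemma~\ref{lem:minimal}(3).
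\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We may assume that $g(K_0)\geq1$. After adding moves (V1)--(V3) at both ends, the concordance runs between minimal representatives. By Proposition~\ref{prop:injective}, $H_1(\Sigma_0;\Q)$ injects into $H_1(M;\Q)$. Lemma~\ref{lem:half} now gives $b_1(\Sigma_0)\leq b_1(\Sigma_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
(1) By Theorem~\ref{thm:genus} the knot $K_0$ is classical, so we can take $\Sigma_0$ and $\Sigma_1$ to be spheres. We now argue as Boden and Nagel \cite{BN} do. Cap off $M$ with two balls to get a closed manifold $\widehat M$, in which $K_0$ and $K_1$ lie in balls. The ribbon concordance in $\widehat M\times I$ has null-homotopic core, so it lifts to $U\times I$, where $U$ is the (possibly noncompact) universal cover of $\widehat M$. As a consequence of geometrization, every compact subset of $U$ embeds in $S^3$, preserving orientation; see \cite{BN}. The lift still has no local maxima, so it is a ribbon concordance from $K_0$ to $K_1$ in $S^3\times I$. The last assertion follows because the unknot is minimal in the classical order \cite{Gordon}.

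(2) We may assume that $g(K_0)\geq1$. Take $(\Sigma_0,K_0)$ minimal and $(\Sigma_1,K_1)$ null-homologous. The two knots are homologous in $M$, so $K_0$ is null-homologous in $\Sigma_0\times I$ by Proposition~\ref{prop:injective}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K_1\geq K_0$ and $K_0\geq K_1$. By Theorem~\ref{thm:genus} the two knots have the same virtual genus $g$. If $g=0$, then $K_0=K_1$ by Corollary~\ref{cor:classical}(1) and Agol's theorem \cite{Agol}. So let $g\geq1$.

Fix minimal representatives $(\Sigma_0,K_0)$ and $(\Sigma_1,K_1)$. Let $M$ be the trace of a ribbon concordance from the first to the second, and let $M'$ be the trace of one from the second to the first.

\medskip
\emph{Step 1. Both $\Sigma_0$ and $\Sigma_1$ are incompressible in $M$ and in $M'$.}

By symmetry it suffices to consider $M$. For $\Sigma_0$ the claim is Proposition~\ref{prop:injective}. By the same proposition and Lemma~\ref{lem:half}, the groups $H_1(\Sigma_0;\Q)$ and $H_1(\Sigma_1;\Q)$ both inject into $H_1(M;\Q)$, with the same image. So for large primes $p$ the two surfaces have the same image in the deck group of $M_p$, the $p$-cover of Lemma~\ref{lem:cover}. Their preimages $\widetilde\Sigma_0$ and $\widetilde\Sigma_1$ then have the same number of components and the same Euler characteristic, and hence the same first Betti number. Applying Proposition~\ref{prop:injective} and Lemma~\ref{lem:half} to this cover, we see that $H_1(\widetilde\Sigma_1;\Q)$ injects into its first homology. By Lemma~\ref{lem:cover}, the surface $\Sigma_1$ is incompressible.

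\medskip
\emph{Step 2. An injection between the knot groups.}

Let $E_i$ be the exterior of $K_i$ in $M$, and let $W\subset M\times I$ be the exterior of the ribbon concordance from $K_0$ to $K_1$. Glue $M$ to $M'$ along $\Sigma_0\sqcup\Sigma_1$ to get a closed, connected, oriented 3-manifold $Y$. The two copies of $K_i$, one on each side of $\Sigma_i$, are isotopic in $Y$ by a vertical translation. Therefore $K_1\geq_Y K_0$ and $K_0\geq_Y K_1$.

Let $W_Y\supset W$ be the exterior of the first concordance in $Y\times I$. We have a commutative diagram of maps induced by inclusions:
\[
\begin{array}{ccc}
\pi_1(E_1)&\longrightarrow&\pi_1(W)\\
\big\downarrow&&\big\downarrow\\
\pi_1(Y\setminus K_1)&\longrightarrow&\pi_1(W_Y).
\end{array}
\]
The left map is injective by Step~1, and the bottom map is an isomorphism by Corollary~\ref{cor:self}. Hence the top map is injective, and by Proposition~\ref{prop:basics}(2) it is an isomorphism. Using Proposition~\ref{prop:basics}(3) we obtain a monomorphism
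\[
\alpha\colon\pi_1(E_0)\to\pi_1(W)\cong\pi_1(E_1).
\]
On the fundamental group of each boundary component, $\alpha$ agrees up to conjugation with the map induced by the identification $\partial E_0=\partial E_1$.

\medskip
\emph{Step 3. A homeomorphism between the knots.}

The surfaces $\Sigma_0$ and $\Sigma_1$ lie in the same prime summand of $M$. Otherwise $\Sigma_0$ would be the whole boundary of a summand, and half of $H_1(\Sigma_0;\Q)$ would die in $M$. So $M=M_*\#Z$, where $Z$ is closed and $M_*$ is irreducible with incompressible boundary $\Sigma_0\sqcup\Sigma_1$. We may assume that $M_*$ contains the collars $C_i=\Sigma_i\times I$ in which the knots $K_i$ lie.

Let $X_i$ be the exterior of $K_i$ in $M_*$. By Lemma~\ref{lem:minimal}(2) it is a union of two irreducible manifolds along an incompressible surface, so it is irreducible. Its boundary is incompressible: this is clear for $\Sigma_0$ and $\Sigma_1$, and it holds for the torus because $X_i$ is not a solid torus. In particular $\pi_1(X_0)$ is freely indecomposable and not cyclic.

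We have $\pi_1(E_i)=\pi_1(X_i)*\pi_1(Z)$. By Kurosh's theorem, $\alpha(\pi_1(X_0))$ is conjugate into one of the two factors. That factor is $\pi_1(X_1)$, because the image contains a conjugate of $\pi_1(\Sigma_0)$. After a conjugation, $\alpha$ thus restricts to a monomorphism $\pi_1(X_0)\to\pi_1(X_1)$. Free factors are malnormal, so this still agrees with the boundary identification up to conjugations in $\pi_1(X_1)$.

Since $X_1$ is aspherical, the monomorphism is induced by a map $X_0\to X_1$ which extends the boundary identification. The manifold $X_0$ has three boundary components, so it is not an $I$-bundle. By Theorem~\ref{thm:wald}(3) the map can be taken to be a homeomorphism. It preserves the orientation and the oriented meridian, so it extends to an orientation-preserving homeomorphism
\[
h\colon(M_*,K_0)\to(M_*,K_1)
\]
which is the identity on $\partial M_*$ and respects the orientations of the knots.

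\medskip
\emph{Step 4. The manifold $M_*$ is a product.}

Let $S=h^{-1}(\partial C_1\setminus\Sigma_1)$ and $\Sigma^+=\partial C_0\setminus\Sigma_0$. Both surfaces are incompressible in $M_*$ and disjoint from $K_0$. The surface $S$ is parallel to $\Sigma_1$ in $M_*$, and it separates $K_0$ from $\Sigma_0$. Since $X_0$ is irreducible, we can isotope $S$ in $X_0$ until all circles of $S\cap\Sigma^+$ are essential in both surfaces. The components of $S\cap C_0$ are then incompressible in $C_0$, with boundary in $\Sigma^+$.

An arc in $C_0$ from $\Sigma_0$ to $K_0$ crosses $S$ an odd number of times, so it crosses some component $R$ of $S\cap C_0$ an odd number of times. By Theorem~\ref{thm:wald}(2), $R$ is parallel to a subsurface $Q\subset\Sigma^+$, and $K_0$ lies in the product region between $R$ and $Q$. If $R$ had boundary, then $K_0$ could be isotoped in $C_0$ off $\partial Q\times I$, contrary to Lemma~\ref{lem:minimal}(1). Hence $R=S$, and $S$ is parallel to $\Sigma_0$. So $M_*$ is a product.

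It follows that $(M_*,K_i)$ is homeomorphic to $(\Sigma_i\times I,K_i)$ for $i=0,1$, preserving all orientations and the order of the two ends. Thus $h$ gives a homeomorphism $(\Sigma_0\times I,K_0)\to(\Sigma_1\times I,K_1)$ with the same properties. Such a homeomorphism is isotopic to $\varphi\times\mathrm{id}_I$ for an orientation-preserving diffeomorphism $\varphi\colon\Sigma_0\to\Sigma_1$. Hence $K_0$ and $K_1$ are related by the moves (V1).
\end{proof}

\section{Proof of Theorem~\ref{thm:self}}\label{sec:self}

Both arguments in this section are taken from \cite{Agol} and \cite[Section~5]{FMZ}, and we include them for completeness. They rest on \cite[Lemma~A.2]{Agol}: if $A\subset B$ are real algebraic sets and there is a surjective polynomial map $A\to B$, then $A=B$.

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Put $\Gamma=\pi_1(Y\setminus K)$ and $G=\pi_1(W)$. Let $j,q\colon\Gamma\to G$ be induced by the lower and the upper end. By Proposition~\ref{prop:basics}(2), the map $q$ is onto.

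Fix $n$ and a finite generating set of $\Gamma$. Then $B=\Hom(\Gamma,SO(n))$ is a real algebraic set, and $q$ identifies $A=\Hom(G,SO(n))$ with an algebraic subset of $B$. Precomposition with $j$ is a polynomial map $A\to B$, and it is surjective by Proposition~\ref{prop:basics}(3). Hence $A=B$. In other words, every homomorphism $\Gamma\to SO(n)$ kills the kernel of $q$.

The group $\Gamma$ is residually finite \cite{Hempel,AFW}, and every finite group embeds in some $SO(n)$. So the kernel of $q$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:self}]
Stack the concordance from $J$ to $K$ on top of the one from $K$ to $J$. This gives a ribbon concordance from $K$ to itself, whose exterior $W''$ contains $W$ and has the same upper end. By Theorem~\ref{thm:self}, the composite $\pi_1(Y\setminus K)\to\pi_1(W)\to\pi_1(W'')$ is an isomorphism. So the first map is injective. It is surjective by Proposition~\ref{prop:basics}(2).
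\end{proof}

\end{document}
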